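# Sharp and algebraic Markov theorems for knotoids

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gügümcü and Lambropoulou proved that two labelled braidoids close to the same planar multi-knotoid if and only if they are related by isotopy, L-moves and fake swing moves. We determine exactly what the fake swing moves contribute: without them, one classifies a multi-knotoid together with one explicit integer. This yields a one-move Markov theorem for unlabelled braidoids, and the exact number of fake swings needed between two braidoids. We then prove a purely algebraic Markov theorem, in the mixed braid groups $B_{2,n}$ for planar knotoids and in the Artin groups of type B for spherical knotoids. It extends to any number of open components on any compact connected oriented surface.

## 1. Introduction

A *multi-knotoid diagram* on an oriented surface is a generic immersion of one oriented interval and finitely many oriented circles, with crossing information [Tu]. The interval runs from the *leg* $l$ to the *head* $h$. A *multi-knotoid* is a class of diagrams under ambient isotopy and Reidemeister moves away from the endpoints.

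We recall the definitions of [GL]. A *labelled braidoid diagram* $B$ consists of descending strands in a square. Its ends on the top and bottom edges form vertically aligned pairs, each labelled $o$ or $u$. We call the vertical line through a pair a *closing line*. One strand begins at an interior point $l$ and one ends at an interior point $h$, and neither point lies on a closing line. The *closure* $\widehat B$ joins each pair along its closing line, over or under everything according to the label. There are three kinds of moves.

* *Isotopy* is deformation through such diagrams, with descending Reidemeister moves II and III. An endpoint crosses neither a strand nor a closing line. We allow the ends to be respaced, preserving their order.
* An *L-move* cuts a strand and pulls the two cut ends vertically to the bottom and the top, both over ($L_o$) or both under ($L_u$) everything. The new pair of ends receives the corresponding label.
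* A *fake swing move* swings an endpoint across a closing line in such a way that, in the closure, the change can be undone by knotoid moves.

### Previous results

The main theorem of [GL] (Theorem 3 there) says that $\widehat B$ and $\widehat{B'}$ are the same planar multi-knotoid if and only if $B$ and $B'$ are related by these three kinds of moves. The last kind is defined by a condition on the closure. For the *uniform closure*, in which all labels are $u$, [GL] gives an Alexander theorem but no Markov theorem.

Geometric L-move theorems were later given for the torus by Diamantis [Di] and for the sphere by Kokkinakis [Ko]. Albeladi and Lambropoulou [AL] recently described an algebra of braidoids by generators and relations. Algebraic Markov theorems are known for links in handlebodies [HL, Theorem 5], and a Markov theorem for classical oriented tangles appears in [BC, Appendix A]. To my knowledge, no Markov theorem for knotoids in terms of groups was known, and it was not known whether fake swing moves are necessary.

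### New results

Perturb $B$ so that $l$ and $h$ are neither horizontally nor vertically aligned. For $q\in\{l,h\}$, let $E_q$ be the number of closing lines to the left of $q$, and let $N_q$ be the number of strands passing to the left of $q$ at the height of $q$. Put $\varepsilon=1$ if $h$ is higher than $l$, and $\varepsilon=0$ otherwise. Define

$$\omega(B)=E_l+E_h-N_l-N_h-\varepsilon. \tag{1}$$

**Theorem A.** *Let $\Lambda=\{o,u\}$ or $\Lambda=\{u\}$. For braidoid diagrams with labels in $\Lambda$, let $\approx$ be the equivalence relation generated by isotopy and the L-moves with labels in $\Lambda$.*

1. *The map $B\mapsto(\widehat B,\omega(B))$ is a bijection from the set of $\approx$-classes to $\{\text{planar multi-knotoids}\}\times\mathbb Z$.*
2. *In particular, uniform closure is a bijection from unlabelled braidoid diagrams with $\omega=0$, modulo isotopy and $L_u$-moves, to planar multi-knotoids.*
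3. *Suppose $\widehat B=\widehat{B'}$. Among sequences of isotopies, L-moves and fake swing moves from $B$ to $B'$, the least number of times that an endpoint crosses a closing line is exactly $|\omega(B)-\omega(B')|$. This minimum is attained using only the elementary swing of the head defined in Section 3.*

So fake swing moves cannot be deleted from the theorem of [GL]. After the normalization $\omega=0$, however, fake swings, labels and $L_o$-moves are all unnecessary.

For the algebraic theorem, let $B_{g,n}$ be the $n$-strand braid group of a disc with $g$ holes. By [HL, §4], it is generated by $a_1,\dots,a_g,\sigma_1,\dots,\sigma_{n-1}$, subject to the braid relations among the $\sigma_j$ and

$$[a_i,\sigma_j]=1\ \ (j\ge2),\qquad a_i\sigma_1a_i\sigma_1=\sigma_1a_i\sigma_1a_i,\qquad [a_i,\sigma_1a_r\sigma_1^{-1}]=1\ \ (r<i).$$

Here $a_i$ takes the first strand around the $i$-th hole. The group $B_{1,n}$ is the Artin group of type $B_n$.

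**Theorem B.** *The closure defined in Section 4 identifies planar multi-knotoids with $\bigsqcup_{n\ge1}B_{2,n}$ modulo the moves*

* **(M1)** $\beta\sim\sigma_i^{-1}\beta\sigma_i$, *for* $\beta\in B_{2,n}$ *and* $2\le i\le n-1$;
* **(M2)** $\alpha\beta\sim\alpha\sigma_n^{\pm1}\beta\in B_{2,n+1}$, *for* $\alpha,\beta\in B_{2,n}$;
* **(M3)** $\beta\sim a_1\beta$ *and* $\beta\sim\beta a_2$.

*It identifies spherical multi-knotoids with $\bigsqcup_{n\ge1}B_{1,n}$ modulo (M1), (M2) and $\beta\sim a_1\beta$. In both cases the third move can be omitted if one uses only braids in which each $a_i$ has exponent sum zero.*

Theorem C in Section 4 extends this description to any number of open components on any compact connected oriented surface.

All three theorems follow from one braiding theorem, proved in Section 2 without using the results of [GL]. Several ideas are borrowed. The way ascending arcs are removed is a three-dimensional form of the braiding move of [LR]. Rails come from [GK1], and their relation to the genus two handlebody from [KL]. The surgery in Lemma 3 adapts Hatcher's surgery on arcs [Ha], and the word "tether" is from [HV]. Moves (M1) and (M2) are modelled on [HL]. The integer $\omega$ is a relative of the rotation number of [GK2] and the coframing of [MV].

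## 2. A braiding theorem

### 2.1 Statement

Let $F$ be a compact connected oriented surface with boundary, and let $I=[0,1]$. The projection $t:F\times I\to I$ is drawn increasing downwards and is thought of as time. Its fibres are *levels*. Fix a nonempty open set $J\subset\partial F$, the *wall*. We work in two settings at once.

**(S)** The wall is an interval. Two $k$-point sets $\mathbf l,\mathbf h\subset\partial F\setminus\overline J$ are given. A *tangle* is a compact oriented smooth 1-manifold in $F\times I$ with initial points $\mathbf l\times\{0\}$ and terminal points $\mathbf h\times\{1\}$. It is transverse to $\partial F\times I$ at these points and otherwise lies in the interior.

**(P)** Here $F=[0,1]\times[-1,1]$, with coordinates $(x,z)$. The wall is the open back side $z=-1$, or its union with the open front side $z=1$. A *tangle* is a compact oriented smooth 1-manifold in the interior of $F\times I$ with exactly one arc component. Through each of its two ends passes a *rail*, the full segment parallel to the $z$-axis. Each rail must meet the tangle only at that end.

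In both settings we require $dt>0$ along the tangle at its ends. An isotopy is a smooth path of tangles. In (P) the rails move with the ends. In (S) there are no rails.

A finite list of points of $J$, called *slots*, is *admissible* if the points are distinct and, in (P), their $x$-coordinates differ from each other and from those of the rails. New slots will always be chosen from open intervals, so admissibility can always be arranged.

A *braid* is defined like a tangle, with two changes. It has additional initial points $S\times\{0\}$ and terminal points $S\times\{1\}$, for an admissible set $S$ of slots, and $t$ increases strictly along every component. We view a braid as a motion of particles in $F$. Particles may rest at slots, since they can be pushed slightly into the interior. A *braid isotopy* is a deformation through braids with the slots fixed.

To form the *closure* $\widehat b$ of a braid $b$, push the strands into the interior and add the segments $\{s\}\times I$, $s\in S$, oriented upwards. Then round corners and push the added segments slightly inside.

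Let $p$ be an interior point of a strand of $b$, and let $s$ be a new slot not visited by $b$. Let $\gamma$ be an embedded arc in the level of $p$, from $p$ to $(s,t(p))$, which otherwise misses $b$, the rails and the boundary. The *stabilization along $\gamma$* adds a particle resting at $s$ and, at time $t(p)$, exchanges it with the particle at $p$ by a half twist of either sign along $\gamma$.

Stabilization preserves the closure up to isotopy. Indeed, the resting parts cancel against the new closing segment. What remains is a finger along $\gamma$ with at most a kink, and it can be retracted.

Call two braids *equivalent* if they are related by braid isotopies, stabilizations and their inverses.

**Theorem 1.** *In either setting, closure is a bijection from equivalence classes of braids to isotopy classes of tangles.*

We shall recognize stabilizations by the following observation.

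**Lemma 2 (tripod move).** *Suppose that, during a short time interval, a particle of $b$ arrives at $p\in F$ along an arc $\alpha$ and leaves along an arc $\alpha'$. Let $\gamma$ join $p$ to a new slot. Assume that $\alpha\cup\alpha'\cup\gamma$ is an embedded tripod meeting no other particle and no rail during this interval.*

*Modify $b$ as follows. While the old particle waits on $\alpha$, a new particle leaves the slot, runs along $\gamma$ and $\alpha'$, and takes over the later motion of the old one. The old particle then runs along $\alpha$ and $\gamma$ to the slot and stays there. Up to isotopy, the result is a stabilization of $b$.*

*Proof.* Choose coordinates on a disc neighbourhood of the tripod in which $\alpha$, $\alpha'$ and $\gamma$ lie on the left, right and upper half-axes. A motion of two particles in a disc with given ends is determined up to homotopy by the turning of their difference vector. In the modified braid, the vector from the old particle to the new one stays in the closed right half-plane. The same is true for one of the two stabilizations along $\gamma$. ∎

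### 2.2 Tetherings

Let $T$ be a tangle on which $t$ is a Morse function, except possibly for one birth–death point. Let $A\subset T$ be the closure of the set where $dt<0$. It is a finite union of disjoint arcs, and $t$ is injective on each of them.

A *tether* at an interior point $p$ of $T$ is a smooth embedded arc in the level of $p$, from $p$ to $(s,t(p))$ for some slot $s$. It must be transverse to $\partial F$ and not tangent to $T$ at $p$, and it must otherwise miss $T$, the rails and the boundary. Tethers exist at every such $p$, because $T$ meets a level in a finite set and each component of a level minus the rails meets the wall. Two tethers are called *disjoint* if they do not meet, or if they meet only at a common initial point and leave it in different directions.

A *sheet* is a $C^1$-continuous family of tethers $\gamma_p$ with a common slot, where $p$ ranges over a nondegenerate closed subarc of $A$, the *base*. These tethers lie in different levels, so their union is an embedded disc. Sheets are *disjoint* if their tethers are.

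Let $A'\subset A$ be a finite union of closed arcs. A *tethering of $A'$* is a finite family of pairwise disjoint sheets with admissible slots, whose bases have disjoint interiors and union $A'$. A tethering of $T$ means one of $A$. Two tetherings of $A'$ are *compatible* if all their sheets together are pairwise disjoint and have admissible slots.

We use two elementary facts.

*Openness.* Being a tether is a $C^1$-open condition on $(T,p,\gamma)$; near $p$ this uses non-tangency. Hence a tether at $p\in A$ extends to a sheet over a neighbourhood of $p$ in $A$. Disjointness of tethers based in $A$ is also an open condition, since two sufficiently close points of $A$ in the same level are equal. If $T$ is Morse, this remains true when $T$ is perturbed.

*Copies.* A sheet has arbitrarily close *left* and *right copies*. To obtain one, push each tether to that side, fixing the initial point, turning the initial direction slightly and moving the slot. A sheet, a left copy and a right copy are pairwise disjoint.

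**Lemma 3.** *Let $\mathcal S$ be a tethering of $A'$, and let $\mathcal R$ be a finite family of pairwise disjoint sheets or single tethers. There is a finite chain of tetherings of $A'$, each compatible with the next, from $\mathcal S$ to a tethering disjoint from $\mathcal R$.*

*Proof.* **Step 1: transversality.** Call a tether *transverse to $\mathcal R$* if the following holds for every tether of $\mathcal R$ in its level: their slots differ, their interiors meet transversally, and their initial directions differ if they have the same initial point. This is an open condition.

Let $Q\in\mathcal S$ have base $e$. For each $p\in e$, choose a left and a right copy of $Q$ whose tethers at $p$ are transverse to $\mathcal R$. They remain transverse near $p$. By compactness, we can subdivide $e$ into arcs over each of which there are transverse copies on both sides. Use left and right copies alternately.

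Consecutive new sheets are disjoint because they lie on opposite sides of $Q$. Nonconsecutive ones have no level in common. Do this for every $Q$, with sufficiently close copies and generic slots. The result is compatible with $\mathcal S$ and transverse to $\mathcal R$. Rename it $\mathcal S$.

**Step 2: an outermost intersection.** Fix $R\in\mathcal R$, with time interval $[t_0,t_1]$. For $Q\in\mathcal S$, transversality implies that $(Q\cap R)\setminus T$ consists of finitely many arcs, each a graph over the common time interval of $Q$ and $R$. We allow this interval to be a point. As $Q$ varies, all these arcs are disjoint. Suppose there is at least one.

Call a point on one of these arcs *visible* if no other arc lies between it and the wall along its tether of $R$. We claim that some arc is entirely visible; the argument is that of [GY].

Some arc has a visible first point: take the outermost intersection at the earliest time at which there is one. Among the arcs with visible first point, choose one, $c$, that begins as late as possible. Suppose that another arc lies between $c$ and the wall at some time. By disjointness it does so at all their common times, so it begins later than $c$. Among all such arcs take those that begin earliest, and among these the outermost. Its first point is visible, contradicting the choice of $c$. This proves the claim.

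**Step 3: surgery.** Let $c\subset Q\cap R$ be entirely visible. At each time in the interval of $c$, follow the tether of $Q$ from $T$ to $c$, and then follow the tether of $R$ to the wall. By visibility this arc is embedded, and beyond $c$ it meets no sheet of $\mathcal S$. Push it slightly to the side towards which it turns at $c$, fixing its initial point, and round the corner.

The resulting family $Q'$ of tethers is disjoint from every sheet of $\mathcal S$, including $Q$, and is transverse to $\mathcal R$. Its intersections with $\mathcal R$ are parallel to those of the part of $Q$ strictly between $T$ and $c$.

By openness, extend $Q'$ over the part of the base of $Q$ with times in $[t_0-\delta,t_1+\delta]$, for small $\delta>0$. Over each of the at most two remaining parts of that base, use a very close copy of $Q$. These parts have no level in common with $R$. Replace the other sheets of $\mathcal S$ by very close copies.

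The new tethering is compatible with $\mathcal S$, is transverse to $\mathcal R$, and has fewer intersection arcs with $R$. It is still disjoint from every member of $\mathcal R$ from which $\mathcal S$ was disjoint. Repeat until no intersection with $R$ remains, and treat the members of $\mathcal R$ in turn. ∎

**Corollary 4.** *Tetherings of $T$ exist. One can require a tethering to contain a given tethering of part of $A$, or to be disjoint from a given tether. Any two tetherings of $T$ are joined by a chain of compatible tetherings.*

*Proof.* By compactness, subdivide $A$ into arcs $e_1,\dots,e_m$ such that each $e_j$ is the base of a sheet $R_j$. Given a tethering of $e_1\cup\dots\cup e_{j-1}$, make it disjoint from $R_j$ by Lemma 3, and add $R_j$. Prescribed sheets are added in the same way, all together at the last step. For the other assertions, apply Lemma 3 with $\mathcal R$ equal to the given tether or to the second tethering. ∎

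### 2.3 The braid of a tethering

Let $\mathcal S$ be a tethering of $T$. Consider a sheet with slot $s$ and time interval $[t_0,t_1]$. Slide its base across it onto its other three sides. Then replace the ascending side $\{s\}\times[t_0,t_1]$ by the descending segments $\{s\}\times[0,t_0]$ and $\{s\}\times[t_1,1]$.

Do this for all sheets. The result is an embedded 1-manifold along which $t$ is nondecreasing. Its horizontal parts are disjoint arcs, each consisting of one or two tethers. Tilting them slightly gives a braid $b(T,\mathcal S)$, well defined up to isotopy.

In terms of particles, a particle leaves $s$ at time $t_0$ along the first tether of the sheet, and a particle enters $s$ at time $t_1$ along the last tether. In the closure, the resting parts cancel against the closing segments, and we can slide back across the sheets. Therefore

$$\widehat{b(T,\mathcal S)}\ \text{ is isotopic to }\ T. \tag{2}$$

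**Lemma 5.** *If $T$ is Morse, the equivalence class $\mu(T)$ of $b(T,\mathcal S)$ does not depend on $\mathcal S$.*

*Proof.* By Corollary 4, it suffices to compare compatible tetherings $\mathcal S$ and $\mathcal S'$. We pass from one to the other on one component of $A$ at a time. For a point $q$ of that component, let $\mathcal S_q$ use the sheets of $\mathcal S'$ at times up to $t(q)$, and those of $\mathcal S$ from $t(q)$ on. Omit any sheet whose base is reduced to a point. By compatibility, $\mathcal S_q$ is a tethering.

While $q$ avoids the endpoints of the original bases, $b(T,\mathcal S_q)$ changes by isotopy. When $q$ approaches such an endpoint $p$ from one side, at most one base shrinks to $p$. If none does, the change is again an isotopy. Otherwise define three arcs at $p$:

* $\gamma$ is the tether at $p$ of the shrinking sheet.
* $\alpha$ is the tether at $p$ of the next sheet in time. If $p$ is the latest point of the component, $\alpha$ is instead the projection to $F$ of a short descending branch of $T$ at $p$.
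* $\alpha'$ is the tether at $p$ of the preceding sheet. If $p$ is the earliest point of the component, $\alpha'$ is instead the projection of a short descending branch at $p$.

These arcs form an embedded tripod, by compatibility and by non-tangency at critical points. In $b(T,\mathcal S_p)$, one particle runs along $\alpha$ and then $\alpha'$. In $b(T,\mathcal S_q)$, up to a small isotopy, a particle from the slot of $\gamma$ first runs along $\gamma$ and $\alpha'$, and afterwards a particle runs along $\alpha$ and $\gamma$ into that slot. By Lemma 2 this is a stabilization. ∎

**Lemma 6.** *Isotopic Morse tangles have the same class $\mu$.*

*Proof.* Join them by a generic isotopy $T_\theta$. Then $t|T_\theta$ is Morse except at finitely many parameters, at each of which there is one birth–death point.

Near a Morse parameter, openness extends a tethering to a continuous family of tetherings with fixed slots. The slots remain admissible. The resulting braids are isotopic, so $\mu$ is locally constant.

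Now let $p$ be a birth–death point of $T_0$. Near $p$, the tangle projects to an embedded arc in $F$. After reparametrizing $\theta$, there are local coordinates $(y,w)$ on $F$, depending on $\theta$, in which this arc is the $y$-axis, oriented by $y$, and along it

$$t=t_*(\theta)\pm(y^3-\theta y).$$

For $\theta>0$ put $\rho=\sqrt{\theta/3}$. Away from $p$, tetherings of $T_0$ extend to nearby $\theta$ as before.

*The sign is $+$.* For $\theta>0$ a new component $|y|\le\rho$ of $A$ appears. Choose a tether $\gamma$ at $p$ that starts along the positive $w$-axis, and a tethering of $T_0$ disjoint from it. This gives tetherings for small $\theta<0$. For small $\theta>0$, add one sheet over the new component, with tethers close to $\gamma$.

In the resulting braid, a new particle arrives from the slot at $y=\rho$ and continues along the positive $y$-axis. Later the old particle arrives along the negative $y$-axis at $y=-\rho$ and leaves for the slot. By Lemma 2, this is a stabilization of the braid for $\theta<0$.

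*The sign is $-$.* For $\theta>0$ a short descending arc $|y|\le\rho$ appears inside a component of $A$. Choose two disjoint tethers at $p$, one starting into $w>0$ and the other into $w<0$. They can be obtained from a tether and a parallel copy by turning the initial part of the copy about $p$. Extend them to short sheets with bases in $y\le0$ and $y\ge0$ respectively. Complete these to a tethering of $T_0$ by Corollary 4.

This tethering extends to small $\theta<0$. It also extends to small $\theta>0$, after restricting the two bases to $y\le-\rho$ and $y\ge\rho$. The two sheets remain disjoint near $p$ because they lie on opposite sides of the $y$-axis, and elsewhere by compactness.

For $\theta\le0$, a particle comes in along one tether and leaves at once along the other. For $\theta>0$ it does the same, but traverses the short descending arc in between. These braids are isotopic. ∎

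*Proof of Theorem 1.* By Lemmas 5 and 6, $\mu$ is defined on isotopy classes of tangles. By (2), the closure of $\mu(T)$ is $T$. Conversely, let $b$ be a braid. The ascending arcs of $\widehat b$ are its closing segments, pushed slightly inside. Short horizontal arcs from these back to their slots form a tethering whose braid is isotopic to $b$. So $\mu(\widehat b)$ is the class of $b$. ∎

## 3. Proof of Theorem A

Call a planar multi-knotoid diagram *downward* if its oriented tangents at both endpoints have positive $t$-component. Closures of braidoid diagrams are downward. Two downward diagrams are *strictly equivalent* if they are related by Reidemeister moves and planar isotopies through downward diagrams.

**Proposition 7.** *Closure is a bijection from $\approx$-classes to strict equivalence classes.*

*Proof.* Use setting (P). Take the back wall if $\Lambda=\{u\}$, and both walls otherwise. Project along the $z$-axis, so that the rails project to the endpoints. Any deformation of planar diagrams can be scaled into the square. So, by Reidemeister's theorem, isotopy classes of tangles correspond to strict equivalence classes.

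A generic braid projects to a labelled braidoid diagram, with label $u$ for back slots and $o$ for front slots. Every diagram with labels in $\Lambda$ has a lift, unique up to braid isotopy, and the two notions of closure agree. A generic braid isotopy projects to an isotopy of braidoid diagrams: the rails keep the endpoints off the strands, and admissibility keeps them off the closing lines.

An L-move is a stabilization along a segment parallel to the $z$-axis. The two particles exchange places while keeping their left–right order. The two signs of the half twist occur according as the cut strand slopes to the left or to the right.

Conversely, consider a stabilization along any arc $\gamma$. Shift it slightly so that its level contains no rail. There is an isotopy of $F$, fixed on $\partial F$, that shrinks $\gamma$ to a short segment parallel to the $z$-axis. Perform and then undo this isotopy within a thin slab of levels containing no rail, for both the original and the stabilized braid. Adjust the slope of the strand to match the sign of the half twist. The stabilization has become an L-move. Theorem 1 now gives the result. ∎

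We next extend $\omega$ to downward diagrams. Let $c:[0,1]\to\mathbb R^2$ be the open component of a downward diagram $D$. Follow the direction of $c(v)-l$ as $v$ goes from $0$ to $1$, and then the direction of $h-c(v)$ as $v$ goes from $0$ to $1$. Where these vectors vanish, use the tangent at the endpoint.

This is a continuous path of directions that starts and ends in the open downward half-circle. Close it within that half-circle and take its clockwise degree. Add the clockwise winding numbers of all closed components about $l$ and about $h$. Call the total $\omega(D)$. By homotopy invariance of the degree, it is an invariant of strict equivalence.

**Lemma 8.** *The integer $\omega(\widehat B)$ is given by formula (1).*

*Proof.* Compute the degrees by counting passages through the upward direction. This gives $\omega(\widehat B)=\nu_l-\nu_h$. Here $\nu_l$ is the algebraic number of left-to-right crossings of $\widehat B$ with the vertical ray above $l$, and $\nu_h$ is the same for the ray below $h$. The closing arcs miss both rays.

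Count the strands of $B$ entering and leaving the quadrant above and to the left of $l$, and the quadrant below and to the left of $h$. Writing $[\,\cdot\,]$ for the indicator of a condition, we get

$$\nu_l=E_l-N_l-[h\text{ is above and left of }l],$$
$$\nu_h=N_h-E_h+[h\text{ is above and right of }l].$$

Subtracting gives (1). ∎

**Lemma 9.** *Downward diagrams $D,D'$ of the same multi-knotoid with $\omega(D)=\omega(D')$ are strictly equivalent.*

*Proof.* We may assume that all four endpoint tangents point straight down. Choose a deformation $D_\theta$, $0\le\theta\le1$, from $D$ to $D'$, made of isotopies and Reidemeister moves. Rotate the whole plane by an angle depending continuously on $\theta$, starting from zero, so that the tangent at the leg always points down. The final angle is a multiple of $2\pi$, so the deformation still ends at $D'$.

For small $r$, the disc of radius $r$ about the head of $D_\theta$ meets $D_\theta$ only in a terminal segment, for every $\theta$. Rotate the concentric disc of radius $r/2$ so that the tangent at the head always points down, and taper the rotation to the identity at radius $r$.

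We obtain a strict equivalence from $D$ to $\tau^mD'$ for some integer $m$, where $\tau$ is a Dehn twist about a small circle around the head. This twist adds one turn to the path $h-c(v)$. It changes the path $c(v)-l$ only by a homotopy, and it does not move the closed components. Hence $\omega(D)=\omega(D')\pm m$, and so $m=0$. ∎

**The elementary swing.** Suppose that the strand ending at $h$ starts at a top end labelled $u$, runs down its closing line under all other strands, and finishes with a short segment inside a disc that meets no other strand and no other closing line. The *elementary swing* moves this segment from one side of the closing line to the other.

In the closure, this strand and its closing arc form a thin finger lying under everything. Retracting the finger leaves a small hook in the disc, possibly with a kink, and the hook can be straightened. So the multi-knotoid is unchanged, and the elementary swing is a fake swing move. It changes $E_h$ by $\pm1$ and no other term of (1).

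Every $\approx$-class contains diagrams admitting an elementary swing in either direction. To see this, make a short final segment at $h$ slope to the left or to the right, as desired. Apply an $L_u$-move at a point of this segment. Then retract the head along its strand to just above the height of the cut, keeping it on the same side of the new closing line. The elementary swing to the other side is now available.

*Proof of Theorem A.* By Proposition 7 and Lemma 8, the map in part 1 is well defined. By Proposition 7 and Lemma 9, it is injective. Every multi-knotoid has a downward diagram, and so is a closure by Proposition 7. Elementary swings then realize every value of $\omega$. This proves part 1, and part 2 is a special case.

For part 3, isotopies and L-moves preserve $\omega$. By (1), each passage of an endpoint across a closing line changes $\omega$ by $\pm1$. So at least $|\omega(B)-\omega(B')|$ passages are needed. That many elementary swings, interspersed with isotopies and L-moves, turn $B$ into a diagram with the same closure and the same $\omega$ as $B'$. Part 1 finishes the proof. ∎

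## 4. The algebraic Markov theorem

### 4.1 Statement for all surfaces

Let $\Sigma$ be a compact connected oriented surface, with or without boundary, and let $k\ge1$. The plane is represented by the disc. A *$k$-linkoid* on $\Sigma$ is defined like a multi-knotoid, with $k$ oriented intervals and any number of oriented circles. The legs are numbered $1,\dots,k$, and so, independently, are the heads. A 1-linkoid is a multi-knotoid.

Remove $2k$ open discs from the interior of $\Sigma$, one for each endpoint, to obtain $F$. Mark a point on each new boundary circle. Let $\mathbf l$ and $\mathbf h$ be the sets of marked points for the legs and the heads. Choose points $p_1,p_2,\dots$ in order along an arc $J_0\subset\partial F$ missing the marked points.

Let $C_n(F)$ be the space of $n$-point subsets of $F$, and let

$$G_n=\pi_1\bigl(C_n(F),\{p_1,\dots,p_n\}\bigr)$$

be the surface braid group. Let $\sigma_i$ be the half twist of $p_i$ and $p_{i+1}$ along a boundary-parallel arc. Adding a particle resting at $p_{n+1}$ defines a homomorphism $G_n\to G_{n+1}$, which we suppress from the notation.

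Fix paths in $C_k(F)$: a path $\lambda$ from $\mathbf l$ to $\{p_1,\dots,p_k\}$, and a path $\eta$ from $\{p_1,\dots,p_k\}$ to $\mathbf h$. Take them in the interior except at their ends. Use setting (S), with $J$ the open part of $J_0$ beyond $p_k$.

For $\beta\in G_n$ with $n\ge k$, the product $\lambda\beta\eta$ is a braid with slots $p_{k+1},\dots,p_n$. During $\lambda$ and $\eta$ the extra particles rest at their slots. Let $T(\beta)$ be the closure of this braid. Project it generically to $F$ along $I$, and extend its ends radially to the centres of the removed discs. The resulting $k$-linkoid $K(\beta)$ is the *closure* of $\beta$.

Finally, let $\Gamma$ be the group of mapping classes of $F$, relative to $\partial F$, that become trivial on $\Sigma$ when the discs are glued back. By isotopy extension, $\Gamma$ is a quotient of the fundamental group of the space of $2k$ ordered distinct points of $\Sigma$ with unit tangent vectors. It is therefore generated by the twists about the holes and finitely many slides of one hole along a loop; see [FM, §4.2]. Fix any finite generating set $\Phi$ of $\Gamma$.

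**Theorem C.** *The map $K$ identifies $k$-linkoids on $\Sigma$ with $\bigsqcup_{n\ge k}G_n$ modulo the following moves, where $\alpha,\beta\in G_n$:*

* **(C1)** $\beta\sim\sigma_i^{-1}\beta\sigma_i$, *for* $k<i<n$;
* **(C2)** $\alpha\beta\sim\alpha\sigma_n^{\pm1}\beta\in G_{n+1}$;
* **(C3)** $\beta\sim c_\phi\,\phi_*(\beta)\,d_\phi$, *for* $\phi\in\Phi$.

*Here $c_\phi=\lambda^{-1}\phi(\lambda)$ and $d_\phi=\phi(\eta)\eta^{-1}$ are fixed elements of $G_k$, independent of $n$ and $\beta$.*

### 4.2 Proof of Theorem C

**Proposition 10.** *The map $\beta\mapsto T(\beta)$ identifies isotopy classes of tangles in setting (S) with $\bigsqcup_{n\ge k}G_n$ modulo (C1) and (C2).*

*Proof.* Move (C1) preserves $T(\beta)$, because a half twist of two adjacent slots slides around their closing segments. Move (C2) is a stabilization.

Given a braid $b$ with $n-k$ slots, slide the slots along $J$ to $p_{k+1},\dots,p_n$, preserving their order. The result is homotopic to $\lambda\beta_b\eta$ for a unique $\beta_b\in G_n$. This element is invariant under braid isotopy, and $T(\beta_b)$ is isotopic to $\widehat b$. By Theorem 1, it remains to show that a stabilization along an arc $\gamma$ changes $\beta_b$ by (C1) and (C2).

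Suppose first that the new slot comes after all the old ones, so that we may take it to be $p_{n+1}$. There is an isotopy of $F$ that shrinks $\gamma$ and then moves it to the standard arc from $p_n$ to $p_{n+1}$, and that moves the other particles in its level to $p_1,\dots,p_{n-1}$. Here $p_1,\dots,p_n$ are regarded as pushed slightly inside. Perform and undo this isotopy near the level of $\gamma$. Cutting at that level now gives a factorization $\beta_b=\alpha\alpha'$, and the stabilized braid gives $\alpha\sigma_n^{\pm1}\alpha'$. This is (C2).

In general, push the old strands and their ends at the slots slightly inside. Slide the new slot along $J$ past all later slots, dragging the end of $\gamma$ in a thinner collar. This turns the stabilized braid into a stabilization of $b$ of the kind just considered. During the deformation, the slots at the top and at the bottom trace the same motion in a half-disc neighbourhood of $J$, which we may take to miss $\lambda$ and $\eta$. So the element of $G_{n+1}$ changes by conjugation by a word in $\sigma_{k+1},\dots,\sigma_n$. This is a sequence of moves (C1). ∎

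**Lemma 11.** *Projection and radial extension identify $k$-linkoids on $\Sigma$ with $\Gamma$-orbits of isotopy classes of tangles in setting (S).*

*Proof.* Call a diagram *standard* if its endpoints are the centres of their assigned discs and it meets each disc exactly in the radius to the marked point. Every diagram is isotopic to a standard one. By Reidemeister's theorem in $F\times I$, isotopy classes of tangles are standard diagrams modulo isotopies and Reidemeister moves supported in $F$. By its definition, $\Gamma$ preserves the linkoid type.

Conversely, let $D_\theta$ be a deformation on $\Sigma$ between standard diagrams $D_0$ and $D_1$. Its Reidemeister moves occur away from the endpoints. Shrink the discs radially, which does not change the two tangle classes. We can then follow the endpoints by a loop $f_\theta$ of embeddings of the $2k$ discs, based at the inclusion, such that $D_\theta$ meets each image disc exactly in the image of its marked radius.

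Extend $f_\theta$ to an ambient isotopy $\psi_\theta$ of $\Sigma$, fixed on $\partial\Sigma$. Then $\psi_\theta^{-1}(D_\theta)$ is a deformation supported in $F$ from $D_0$ to $\psi_1^{-1}(D_1)$. The restriction $\psi_1|_F$ represents an element of $\Gamma$. ∎

*Proof of Theorem C.* The map $\phi\times\mathrm{id}_I$ fixes the closing segments, and it carries $\lambda\beta\eta$ to

$$\phi(\lambda)\,\phi_*(\beta)\,\phi(\eta)=\lambda\,\bigl(c_\phi\,\phi_*(\beta)\,d_\phi\bigr)\,\eta .$$

So (C3) is the action of the generators of $\Gamma$ on tangle classes. Apply Proposition 10 and Lemma 11. ∎

### 4.3 Proof of Theorem B

*The plane.* Here $k=1$ and $F$ is a disc with two holes. Put $J_0$ on the outer boundary, so that $G_n=B_{2,n}$. Let $a_1$ encircle the hole of the leg and $a_2$ the hole of the head. Represent each $a_i$ by a tail from $p_1$ to the marked point, one turn around the hole, and the same tail backwards. Let $\lambda$ be the reversed tail of $a_1$, and let $\eta$ be the tail of $a_2$.

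The group $\Gamma$ is the whole mapping class group of the pair of pants. It is abelian and generated by the three boundary twists [FM, §3.6]. The outer twist acts trivially on isotopy classes of tangles, since a tangle misses a collar of the outer boundary. By Proposition 10, its move (C3) follows from (C1) and (C2).

The two inner twists act trivially on $G_n$, since loops can be chosen to miss collars of the holes. The twist at the leg has $(c_\phi,d_\phi)=(a_1^{\pm1},1)$. The twist at the head has $(c_\phi,d_\phi)=(1,a_2^{\pm1})$. Thus (C1)–(C3) become (M1)–(M3).

*The sphere.* Now $F$ is an annulus. Put $J_0$ on the boundary circle of the head, so that $G_n=B_{1,n}$. Choose $\lambda$ as before, and choose $\eta$ in a collar of the circle containing $J_0$. The group $\Gamma$ is generated by the twist about the hole of the leg, and (C3) becomes $\beta\sim a_1^{\pm1}\beta$.

*Normalization.* Let $e_i$ be the exponent sum of $a_i$. It is well defined by the presentation, and it is preserved by (M1) and (M2). By Proposition 10, the commuting operations $\beta\mapsto a_1\beta$ and $\beta\mapsto\beta a_2$ descend to classes modulo (M1) and (M2), because they are the actions of the two twists on tangles. They shift $(e_1,e_2)$ by $(1,0)$ and $(0,1)$ respectively. So each orbit contains exactly one class with $e_1=e_2=0$. The spherical case is the same, with $e_1$ alone. ∎

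**Remark.** Move (M1) cannot be replaced by arbitrary conjugation. The open component of $T(\beta)$ determines, using $\lambda$ and $\eta$, an element $g$ of the free group $B_{2,1}$. The double coset $\langle a_1\rangle g\langle a_2\rangle$ is an invariant of the planar multi-knotoid. Hence $a_1a_2$ closes to the trivial knotoid, while its conjugate $a_2a_1$ does not. Conjugation by $\sigma_1$ also fails: in $B_{2,2}$, the closed component of $K(\sigma_1^{-1}a_1\sigma_1)$ winds around the leg, and that of $K(a_1)$ does not.
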